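\documentclass[11pt]{article}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Pc}{\mathcal P}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\ld}{\lambda}
\newcommand{\dt}{\delta}
\newcommand{\e}{\epsilon}
\newcommand{\sm}{\setminus}

\title{Approximating Min-Cost Chain-Constrained Spanning Trees:\\ A Short Proof via Greedy Steps on Faces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The {\em min-cost chain-constrained spanning-tree} (MCCST) problem asks for a cheap spanning tree that crosses each cut in a nested sequence at most a prescribed number of times. Linhares and Swamy proved that, for every $\ld>1$, one can find in polynomial time a tree that costs at most $\frac{\ld}{\ld-1}$ times the LP optimum and exceeds the bounds by a factor of at most $9\ld$. Their proof rests on a rounding theorem of Olver and Zenklusen.

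We give a short proof that needs only textbook facts about matroid polytopes, and that improves $9\ld$ to $4\ld$. It treats the number of components on either side of a cut in the same way as the cost. The analysis consists of one perturbation lemma, applied twice, and the greedy property of matroids.
\end{abstract}

\section{Introduction}
Spanning-tree problems with bounds on cuts are well understood when each cut surrounds a single node: one can match the optimal cost while exceeding each bound by at most one~\cite{Goemans,SinghLau}. They become harder when an edge can lie in many of the cuts. The basic example is the {\em min-cost chain-constrained spanning-tree} (MCCST) problem. Its input is a connected graph $G=(V,E)$, costs $c\in\R_+^E$, a chain $\Sc$ of node sets $S_1\subsetneq\dots\subsetneq S_\ell\subsetneq V$, and integer bounds $\{b_S\}_{S\in\Sc}$. One wants a cheapest spanning tree $T$ with $|\dt_T(S)|\le b_S$ for every $S\in\Sc$, where $\dt_T(S)$ is the set of edges of $T$ with exactly one end in $S$. An {\em $(\alpha,\beta)$-approximation} is a polytime algorithm that returns a tree with $c(T)\le\alpha\cdot\OPT$ and $|\dt_T(S)|\le\beta b_S$ for all $S\in\Sc$. Here $\OPT$ is the value of the natural LP-relaxation.

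Linhares and Swamy~\cite{LS} obtained a $\bigl(\frac{\ld}{\ld-1},9\ld\bigr)$-approximation for every $\ld>1$. They use Lagrangian duality to reduce the problem to the unweighted theorem of Olver and Zenklusen~\cite{OZ}. Most of the work lies in that theorem, whose proof passes to a ``rainbow-free'' fractional solution and rounds the pieces of a laminar decomposition by matroid intersection.

\paragraph{Our contributions.}
We give a self-contained $\bigl(\frac{\ld}{\ld-1},4\ld\bigr)$-approximation for every $\ld>1$ (Theorem~\ref{main}). This implies the theorem of~\cite{LS} over its whole range of parameters. The argument also reproves the theorem of~\cite{OZ}, with $4$ in place of $9$ (Section~\ref{general}). It uses no rainbows, laminar decompositions, dual variables, matroid intersection or iterative relaxation.

The main point is that the lemma that controls the cost also controls the cuts. A tree crosses $\dt(S)$ a few times exactly when it has few components inside $S$ and few outside $S$. Both counts are nonnegative affine functions of the tree, as the cost is. For a chain, one greedy step minimizes all the inside counts at once, and another does so for the outside counts. We handle the cost, the insides and the outsides in turn, and keep each guarantee by staying within a face of the spanning-tree polytope.

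\paragraph{Related work.}
The idea that rounding within a minimal face controls cost is due to Linhares and Swamy, and Lemma~\ref{face} is in substance a case of their general reduction. We prove it directly. An elementary, duality-free treatment of their technique was given earlier, for rounding errors confined to a fixed convex set, by Swamy, Traub, Vargas Koch and Zenklusen~\cite{STVZ}.

For laminar families, Klein and Olver~\cite{KO} gave a $(5,22)$-approximation. They move to a point that is dominated by a multiple of the LP solution and is ``aligned'' with the family, and then apply iterative relaxation. The closest work to ours is that of Blauth and Zenklusen~\cite{BZ}, who obtain a $(1,26)$-approximation for laminar families. This yields the theorem of~\cite{LS} when $\ld\ge 26/9$. Their {\em weak alignment lemma} finds, within a given face, a point dominated by $\alpha$ times the given one, with an error proportional to $\frac{\alpha}{\alpha-1}$. They round this point by iterative relaxation, which gives a face-preserving rounding with factor $70/3$. Step~3 of our algorithm is a chain counterpart of weak alignment, and the credit for that idea belongs to~\cite{KO,BZ}. What we add is that, for chains, this step is a second use of the cost lemma, and that the rounding after it is just a minimum-weight basis computation.

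In other directions, N\"agele and Zenklusen~\cite{NZ} achieve violation $1+\e$ for chains in quasi-polynomial time, at cost no more than the integral optimum. A recent preprint of OpenAI~\cite{OAI} handles all cuts at once, losing unspecified constant factors in the cost and in the cuts. We use none of these results.

\section{The LP-relaxation and preliminaries}\label{prelim}
Write $E(S)$ for the set of edges with both ends in $S$, $\dt(S)$ for the set of edges with exactly one end in $S$, and $w(A)=\sum_{e\in A}w_e$. We identify a tree with its characteristic vector. Let $\Pc\subseteq\R_+^E$ be the convex hull of the spanning trees of $G$. The relaxation is
\begin{equation}
\OPT\ :=\ \min\bigl\{c^\intercal x:\ x\in\Pc,\ \ x(\dt(S))\le b_S\ \ \forall S\in\Sc\bigr\}. \tag{P}\label{lp}
\end{equation}
If \eqref{lp} is infeasible then so is the instance, so we assume that it is feasible. We also assume that $S_1\ne\emptyset$, since the empty set imposes no constraint, and that $c$ and $\ld$ are rational.

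For a polytope $Q\subseteq\R_+^E$ and a vector $u$, let $Q[u]:=\{w\in Q: w\le u\}$. For $y\in\Pc$, let $F(y)$ be the minimal face of $\Pc$ containing $y$. If $y$ lies in a face $Q$ of $\Pc$, then $F(y)\subseteq Q$, and $F(y)$ is also the minimal face of $Q$ containing $y$.

\paragraph{Preliminaries.}
We use the following standard facts (see~\cite{Edmonds,Schrijver}). The polytope $\Pc$, and every nonempty face of it, is the base polytope of a matroid on $E$. The base polytope of a matroid with rank function $r$ is
\[
\{w\ge0:\ w(D)\le r(D)\ \ \forall D\subseteq E,\ \ w(E)=r(E)\}.
\]
A set $D$ is {\em tight} at a point $y$ of this polytope if $y(D)=r(D)$. Tight sets are closed under union and intersection, so each edge $e$ lies in a unique smallest tight set $D_e$.

The next lemma is a form of Edmonds' greedy theorem for polymatroids~\cite{Edmonds}. Its short proof is included in the Appendix.

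\begin{lemma}\label{greedy}
Let $Q$ be a face of $\Pc$, let $u\in\R^E$, and let $A_1\subseteq\dots\subseteq A_k\subseteq E$. If $y$ maximizes $\sum_i y(A_i)$ over $Q[u]$, then $y$ maximizes $y(A_i)$ over $Q[u]$ for every $i$.
\end{lemma}

Taking $u$ to be the all-ones vector gives the same statement for $Q$ itself.

Faces are easy to work with algorithmically. Given $y\in\Pc$, we can compute the sets $D_e$ for the graphic matroid by submodular function minimization. Every tight set is a union of such sets. Hence $F(y)$ consists of the points of $\Pc$ at which every $D_e$ is tight and which vanish wherever $y$ does. Since we can separate over $\Pc$ in polytime, the ellipsoid method~\cite{GLS} finds in polytime an optimal vertex of any feasible LP over $\Pc$ or $F(y)$ with polynomially many further constraints.

\section{The rounding algorithm}

\subsection{An overview}
For $\emptyset\ne S\subsetneq V$, write $\bar S=V\sm S$ and define the {\em gap}
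\[
g_S(w)\ :=\ |S|-1-w\bigl(E(S)\bigr).
\]
For a spanning tree $T$, the gap $g_S(T)$ is one less than the number of components of $T$ restricted to $S$. So $g_S$ is an affine function that is nonnegative on $\Pc$. Every $w\in\Pc$ has $w(E)=|V|-1$, and $E$ is the disjoint union of $E(S)$, $E(\bar S)$ and $\dt(S)$. Therefore
\begin{equation}\label{split}
w\bigl(\dt(S)\bigr)\ =\ 1+g_S(w)+g_{\bar S}(w)\qquad\text{for all }w\in\Pc.
\end{equation}
Thus the two gaps control the cut, and the cut controls each gap.

The edge sets $E(S)$, $S\in\Sc$, are nested, and so are the sets $E(\bar S)$. By Lemma~\ref{greedy}, we can minimize all the inside gaps together, or all the outside gaps together. The difficulty is that these two goals compete with each other and with the cost.

We resolve this by optimizing each of the first two objectives only over points dominated by a multiple of the current point. This has two effects. Every cut value grows by at most that multiple, so the remaining gaps stay small by~\eqref{split}. Also, the objective is small on the {\em whole} minimal face of the optimum (Lemma~\ref{face}), so later steps may move freely within this face.

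\subsection{Details of the algorithm and its analysis}
Fix $\ld>1$. The algorithm solves four linear programs.
\begin{enumerate}
\item Let $x$ be an optimal solution to \eqref{lp}.
\item {\em (Cost.)} Let $y$ minimize $c^\intercal y$ over $\Pc[\ld x]$.
\item {\em (Insides.)} Let $z$ minimize $\sum_{S\in\Sc}g_S(z)$ over $F(y)[2y]$.
\item {\em (Outsides.)} Return a vertex $T$ of $F(z)$ that minimizes $\sum_{S\in\Sc}g_{\bar S}(T)$.
\end{enumerate}
Steps 2, 3 and 4 are feasible, as witnessed by $x$, $y$ and $z$ respectively. The output is a vertex of a face of $\Pc$, so it is a spanning tree. By Section~\ref{prelim}, the algorithm runs in polytime.

\paragraph{Analysis.}
We prove the following guarantee.

\begin{theorem}\label{main}
For every $\ld>1$, the tree $T$ satisfies $c(T)\le\frac{\ld}{\ld-1}\cdot\OPT$, and $|\dt_T(S)|\le4\ld b_S-2$ for every $S\in\Sc$.
\end{theorem}

We begin with the lemma that is used twice, once for the cuts and once for the cost.

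\begin{lemma}\label{face}
Let $Q\subseteq\R_+^E$ be a polytope, and let $\varphi$ be an affine function that is nonnegative on $Q$. Let $p\in Q$ and $\eta>1$, and let $q$ minimize $\varphi$ over $Q[\eta p]$. Then every point $t$ of the minimal face of $Q$ containing $q$ satisfies $\varphi(t)\le\frac{\eta}{\eta-1}\,\varphi(p)$.
\end{lemma}

\begin{proof}
Put $\theta=1-1/\eta$, and consider the direction
\[
d\ :=\ (p-q)+\theta(q-t)\ =\ p-q/\eta-\theta t.
\]
A small step from $q$ along $p-q$ stays in $Q$ by convexity. So does a small step along $q-t$, because $q$ lies in the relative interior of its minimal face. Hence $q+\e d\in Q$ for small $\e>0$. Moreover, if $q_e=\eta p_e$ then $d_e=-\theta t_e\le0$. So $q+\e d\in Q[\eta p]$ for small $\e>0$, and the optimality of $q$ gives
\[
0\ \le\ \frac{\varphi(q+\e d)-\varphi(q)}{\e}\ =\ \varphi(p)-\frac{\varphi(q)}{\eta}-\theta\varphi(t)\ \le\ \varphi(p)-\theta\varphi(t).\qedhere
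\]
\end{proof}

\begin{lemma}\label{cuts}
For every $S\in\Sc$, we have $|\dt_T(S)|\le4y\bigl(\dt(S)\bigr)-2$.
\end{lemma}

\begin{proof}
By Lemma~\ref{greedy} for the nested sets $E(S_i)$, the point $z$ minimizes $g_S$ over $F(y)[2y]$. Since $T\in F(z)$, Lemma~\ref{face} with $Q=F(y)$, $\varphi=g_S$, $p=y$, $q=z$ and $\eta=2$ applies to $T$. Together with~\eqref{split}, it gives
\[
g_S(T)\ \le\ 2g_S(y)\ \le\ 2y\bigl(\dt(S)\bigr)-2.
\]
By Lemma~\ref{greedy} for the nested sets $E(\bar S_i)$, the tree $T$ minimizes $g_{\bar S}$ over $F(z)$, which contains $z$. Using~\eqref{split} and $z\le2y$, we get
\[
1+g_{\bar S}(T)\ \le\ 1+g_{\bar S}(z)\ \le\ z\bigl(\dt(S)\bigr)\ \le\ 2y\bigl(\dt(S)\bigr).
\]
Add the two bounds and apply~\eqref{split} to $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We have $T\in F(z)\subseteq F(y)$. So Lemma~\ref{face} with $Q=\Pc$, $\varphi(w)=c^\intercal w$, $p=x$, $q=y$ and $\eta=\ld$ gives $c(T)\le\frac{\ld}{\ld-1}\,c^\intercal x=\frac{\ld}{\ld-1}\cdot\OPT$. The cut bounds follow from Lemma~\ref{cuts}, since $y(\dt(S))\le\ld x(\dt(S))\le\ld b_S$.
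\end{proof}

\section{Unweighted rounding and general packing constraints}\label{general}
The two halves of the proof can be used separately.

First, Lemma~\ref{cuts} uses nothing about $y$ except that $y\in\Pc$. So steps 3 and 4 round any $y\in\Pc$ to a spanning tree $T\in F(y)$ with $|\dt_T(S)|\le4y(\dt(S))-2$ for all $S\in\Sc$. This is the theorem of Olver and Zenklusen with a smaller constant, in the face-preserving form that Linhares and Swamy require.

Second, Lemma~\ref{face} holds for every polytope $Q$ in the nonnegative orthant, so it recovers the general reduction of~\cite{LS}. Let $A$ and $c$ be nonnegative. Suppose that we can optimize over $Q$, and can round any $y\in Q$ to a vertex $t$ of its minimal face with $At\le\beta Ay$. Let $x$ minimize $c^\intercal x$ over $\{x\in Q:Ax\le b\}$, let $y$ minimize $c^\intercal y$ over $Q[\ld x]$, and round $y$ to $t$. Then $At\le\beta\ld b$ and $c^\intercal t\le\frac{\ld}{\ld-1}\,c^\intercal x$.

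\begin{thebibliography}{99}
\bibitem{BZ} J.~Blauth and R.~Zenklusen. A framework for cost-preserving rounding with applications to laminar thin trees. arXiv:2611.18399, 2026.
\bibitem{Edmonds} J.~Edmonds. Submodular functions, matroids, and certain polyhedra. In {\em Combinatorial Structures and Their Applications}, pages 69--87. Gordon and Breach, 1970.
\bibitem{Goemans} M.~X. Goemans. Minimum bounded degree spanning trees. In {\em Proceedings of FOCS}, 2006.
\bibitem{GLS} M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver. {\em Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.
\bibitem{KO} N.~Klein and N.~Olver. Thin trees for laminar families. In {\em Proceedings of FOCS}, 2023. arXiv:2304.07674.
\bibitem{LS} A.~Linhares and C.~Swamy. Approximating min-cost chain-constrained spanning trees: a reduction from weighted to unweighted problems. {\em Mathematical Programming}, 172:17--34, 2018. arXiv:1605.03203.
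\bibitem{NZ} M.~N\"agele and R.~Zenklusen. A new dynamic programming approach for spanning trees with chain constraints and beyond. arXiv:2301.09340, 2023.
\bibitem{OZ} N.~Olver and R.~Zenklusen. Chain-constrained spanning trees. {\em Mathematical Programming}, 167:293--314, 2018.
\bibitem{OAI} OpenAI. A polynomial-time construction of strong thin trees. Preprint, github.com/openai/math, 2026.
\bibitem{Schrijver} A.~Schrijver. {\em Combinatorial Optimization: Polyhedra and Efficiency}. Springer, 2003.
\bibitem{SinghLau} M.~Singh and L.~C. Lau. Approximating minimum bounded degree spanning trees to within one of optimal. In {\em Proceedings of STOC}, 2007.
\bibitem{STVZ} C.~Swamy, V.~Traub, L.~Vargas Koch, and R.~Zenklusen. Unsplittable cost flows from unweighted error-bounded variants. In {\em Proceedings of SOSA}, 2026.
\end{thebibliography}

\appendix
\section{Proof of Lemma~\ref{greedy}}
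Let $r$ be the rank function of the matroid whose base polytope is $Q$. Tight sets below refer to $r$ and $y$. Fix $A=A_i$, and let $D$ be the union of the sets $D_e$ over all $e\in A$ with $y_e<u_e$. Then $D$ is tight, and $y$ agrees with $u$ on $A\sm D$.

We claim that $y(D\sm A)=0$. Otherwise there are edges $e\in A$ and $f\in D_e\sm A$ with $y_e<u_e$ and $y_f>0$. Every tight set containing $e$ contains $f$, so moving a small amount of weight from $f$ to $e$ keeps $y$ in $Q[u]$. By nestedness, every $A_j$ containing $f$ also contains $e$, while $A$ contains $e$ but not $f$. The move therefore increases $\sum_j y(A_j)$, which is a contradiction.

Hence every $w\in Q[u]$ satisfies
\[
w(A)\ \le\ w(D)+w(A\sm D)\ \le\ r(D)+u(A\sm D)\ =\ y(D)+y(A\sm D)\ =\ y(A).\tag*{$\square$}
\]

\end{document}
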